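\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of Shami's dichotomy for $D$-rank 1 types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\def\proof{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\par\medskip}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\CC{\mathcal{C}}
\def\UU{\mathcal{U}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}

\begin{document}

\maketitle

\begin{abstract}
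We give a short proof of Shami's extension of Buechler's dichotomy to simple theories: if a type $p$ of $D$-rank 1 is not 1-based, then some non-forking extension of $p$ contains a formula whose non-algebraic solutions are uniformly algebraic over independent tuples of realizations of $p$. The proof uses basic forking calculus, one dimension inequality and one application of compactness.
\end{abstract}

\section{Introduction}
Buechler's dichotomy [B] asserts that, in a stable theory, a minimal type of $D$-rank 1 has Morley rank 1 unless it is 1-based. Shami [S] found a version that holds for all types of $D$-rank 1 in all simple theories. His proof, the only one we know of, starts from the equivalence of linearity and 1-basedness [V,DK] and passes to the structure induced on a set of $D$-rank 1. There he uses elimination of $\exists^\infty$, and results on pairs of models from [V,S1], to see that projections of open sets in the forking topology are open. A result of [S0] on forking-open sets of rank 1 then produces the required formula. In this note we prove the full theorem without any of these tools.

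The overall plan is still Shami's. One takes a curve with parameters in $p$, moves a point along it, and recovers the point from conjugates of the parameters. Two changes shorten the argument. First, a single conjugate replaces his Morley sequences of conjugates, and a curve for which one conjugate suffices is obtained directly from the definition of 1-basedness. Second, compactness is applied under a lower bound on the dimension of the whole configuration. This bound is type-definable, and it can be met at every non-algebraic point of the curve, so no topology is needed. It also forces the witnessing tuples to be independent. Recovering a point from two independent curves through it is a familiar idea from the stable case (see [P, Chapter 2]), and testing 1-basedness by one independent conjugate is the idea behind the weak one-basedness of Berenstein and Vassiliev [BV]. Lemma \ref{curve} is thus a variant of known characterizations of non-linearity [V,DK,BV]; we prove it in full.

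Throughout, $T$ is a complete simple theory in a language $L$ of any cardinality, and we work in $\CC^{eq}$ for a monster model $\CC$ of $T$. Tuples are finite, and $\bar d\equiv_A\bar c$ means $\tp(\bar d/A)=\tp(\bar c/A)$.

\section{Preliminaries}
We use freely the basic properties of forking independence $\ind$ in simple theories [K], and we record here what is needed about dimension and canonical bases. All of it is textbook material; see [W].

\subsection{Dimension}
Let $D$ be a $\emptyset$-definable set of $D$-rank 1. Every element of $D$ has $SU$-rank at most 1, so $(D,\acl)$ is a pregeometry. Its dimension is additive, and for tuples and parameter sets in $D$,
$$\bar a\ind_A B\quad\mbox{iff}\quad \dim(\bar a/AB)=\dim(\bar a/A).$$
An \emph{independent} tuple is one that is independent over $\emptyset$, and a \emph{basis} of a tuple is a maximal independent subtuple.

Call $\chi(x,\bar z)\in L$ \emph{uniformly algebraic} if $\models\forall\bar z\,\exists^{\leq k}x\,\chi(x,\bar z)$ for some $k<\omega$. Such formulas are closed under finite disjunctions, and $a\in\acl(\bar c)$ iff $(a,\bar c)$ satisfies one of them.

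\begin{remark}\label{closed}\em
The set $\{\bar w\in D^l \mid \dim(\bar w)\geq r\}$ is type-definable over $\emptyset$. Indeed, independence of a given subtuple of length $r$ is expressed by negations of uniformly algebraic formulas, and a finite union of type-definable sets is type-definable.
\end{remark}

\subsection{Canonical bases}
We write $\Cb(\bar u/A)$ for the canonical base of the Lascar strong type of $\bar u$ over $A$. It is a hyperimaginary in $\bdd(A)$, determined up to interdefinability.

\begin{fact}\label{cb}{\em [HKP,W]}
1) If $\bar u\ind_A B$ and $\bar u\ind_B A$, then $\Cb(\bar u/A)=\Cb(\bar u/AB)=\Cb(\bar u/B)$.

\noindent 2) If $B\ind_A C$, then $\bdd(AB)\cap\bdd(AC)=\bdd(A)$.
\end{fact}

\section{The dichotomy for $D$-rank 1 types}
We state the main theorem of [S], construct the curve, and then give the compactness argument. Two by-products follow the proof.

\begin{theorem}[Shami]\label{main}
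Suppose that $p\in S(\emptyset)$ has $D$-rank 1 and is not 1-based. Then there are a uniformly algebraic $\chi(x,\bar z)\in L$, an independent tuple $\bar c$ of realizations of $p$, and a formula $\theta(x)\in L(\bar c)$ belonging to a non-forking extension of $p$, with the following property. Whenever $b\models\theta$ and $b\notin\acl(\bar c)$, we have $\models\chi(b,\bar c')$ for some independent tuple $\bar c'$ of realizations of $p$.
\end{theorem}

Here 1-basedness has its usual meaning.

\begin{definition}\em
We call $p\in S(\emptyset)$ \emph{1-based} if $\Cb(\bar u/C)\in\bdd(\bar u)$ whenever $\bar u$ is a tuple of realizations of $p$ and $C$ is a set. (By the finite character of forking, allowing infinite $\bar u$ gives the same notion.)
\end{definition}

In the next lemma $\bar a$ should be pictured as a generic point of a curve with parameters $\bar c$. In an algebraically closed field one could take $\bar c=(s,t)$ and $\bar a=(x,sx+t)$, with $s,t,x$ algebraically independent.

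\begin{lemma}\label{curve}
Let $p$ be as in Theorem \ref{main}. There are tuples $\bar a$ and $\bar c$ of realizations of $p$, each of them independent, such that:

\noindent 1) $\dim(\bar a/\bar c)=1$;

\noindent 2) if $\bar d\equiv_{\bar a}\bar c$ and $\bar d\ind_{\bar a}\bar c$, then $\bar a\subseteq\acl(\bar c\bar d)$.
\end{lemma}

\proof Choose a tuple $\bar u$ of realizations of $p$ and a set $C$ such that $e=\Cb(\bar u/C)\notin\bdd(\bar u)$. We first replace $C$ by realizations of $p$. Let $(\bar u_i\mid i\leq\omega)$ be a Morley sequence over $C$ with $\bar u_\omega=\bar u$, and let $I=\bigcup_{i<\omega}\bar u_i$. Then $\bar u\ind_C I$. Also $\bar u\ind_I C$, since by indiscernibility $\tp(\bar u/CI)$ is finitely satisfiable in $I$. Take an independent tuple $\bar a$ from $I$ with $\dim(\bar u/\bar a)=\dim(\bar u/I)$. Then $\bar u\ind_C\bar a$ and, by transitivity, $\bar u\ind_{\bar a}C$. So Fact \ref{cb}(1) gives $e=\Cb(\bar u/\bar a)$.

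Let $\bar v$ be a maximal, possibly empty, subtuple of $\bar a$ with $e\notin\bdd(\bar u\bar v)$, and let $\bar c$ be a basis of $\bar u\bar v$. Thus
$$\bar u\subseteq\acl(\bar c)\quad\mbox{and}\quad e\in\bdd(\bar a)\setminus\bdd(\bar c).$$
In particular, some entry of $\bar a$ lies outside $\acl(\bar c)$. By maximality of $\bar v$, we have $e\in\bdd(\bar c a)$ for every such entry $a$. By Fact \ref{cb}(2), no two such entries are independent over $\bar c$. This proves 1).

Let $\bar d$ be as in 2), and suppose $\bar a\not\subseteq\acl(\bar c\bar d)$. Then $\bar a$ has dimension 1 over each of $\bar c$, $\bar d$ and $\bar c\bar d$, so $\bar a\ind_{\bar d}\bar c$ and $\bar a\ind_{\bar c}\bar d$. Since $\bar u\subseteq\acl(\bar c)$, the first of these gives $\bar u\ind_{\bar d}\bar a$, while the hypothesis on $\bar d$ gives $\bar u\ind_{\bar a}\bar d$. Hence $e=\Cb(\bar u/\bar d)$ by Fact \ref{cb}(1), and so $e\in\bdd(\bar a)\cap\bdd(\bar d)$. Now $\bar a\ind_{\bar c}\bar d$ and Fact \ref{cb}(2) give $e\in\bdd(\bar c)$, a contradiction.\qed

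\noindent\textbf{Proof of Theorem \ref{main}:} Fix $D\in p$ of $D$-rank 1. Take $\bar a=a_1\ldots a_m$ and $\bar c=c_1\ldots c_n$ from Lemma \ref{curve}, numbered so that $a_1\notin\acl(\bar c)$.

Suppose $\bar b\in D^m$ and $\bar d\equiv_{\bar b}\bar c$. Adding $\dim(\bar b\bar c)$ to the inequality $\dim(\bar d/\bar b\bar c)\leq\dim(\bar d/\bar b)=\dim(\bar c/\bar b)$ gives
\begin{equation}\tag{$*$}
\dim(\bar b\bar c\bar d)\leq 2\dim(\bar b\bar c)-\dim(\bar b),\quad\mbox{with equality iff }\ \bar d\ind_{\bar b}\bar c.
\end{equation}
Let $r=2(n+1)-m$, which is the value of the right-hand side at $\bar b=\bar a$. By Remark \ref{closed}, there is a partial type $\Sigma(\bar x,\bar y)$ over $\bar c$ expressing
$$\bar x\in D^m,\qquad \bar x\bar y\equiv_\emptyset\bar x\bar c,\qquad \dim(\bar x\bar c\bar y)\geq r.$$
For each uniformly algebraic $\chi(x,z_1\ldots z_r)$, let $\psi_\chi(\bar x,\bar y)\in L(\bar c)$ be the formula saying:
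\begin{quote}
for some subtuple $\bar z$ of $\bar c\bar y$ of length $r$, every entry of $\bar x\bar c\bar y$ satisfies $\chi(x,\bar z)$.
\end{quote}

\begin{claim}\label{compact}
There are $\phi(\bar x)\in\tp(\bar a/\bar c)$ and a uniformly algebraic $\chi$ such that $\Sigma(\bar x,\bar y)\cup\{\phi(\bar x)\}\vdash\psi_\chi(\bar x,\bar y)$.
\end{claim}

\proof Suppose $\models\Sigma(\bar a,\bar d)$. Then equality holds in $(*)$, so $\dim(\bar a\bar c\bar d)=r$ and $\bar d\ind_{\bar a}\bar c$. By Lemma \ref{curve}(2), a basis of $\bar c\bar d$ is a basis of $\bar a\bar c\bar d$, and so has length $r$. Hence $\models\psi_\chi(\bar a,\bar d)$ for some $\chi$. By invariance over $\bar c$, it follows that
$$\tp(\bar a/\bar c)\cup\Sigma(\bar x,\bar y)\cup\{\neg\psi_\chi(\bar x,\bar y)\mid\chi\mbox{ uniformly algebraic}\}$$
is inconsistent. Apply compactness, and take the disjunction of the finitely many formulas $\chi$ that occur.\qed

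We may assume that $\phi$ implies $\bar x\in D^m$. Put
$$\theta(x)=\exists x_2\ldots x_m\,\phi(x,x_2,\ldots,x_m).$$
This formula lies in $\tp(a_1/\bar c)$, a non-algebraic and hence non-forking extension of $p$.

Let $b\models\theta$ with $b\notin\acl(\bar c)$. Choose $\bar b\models\phi$ with first entry $b$, and then any $\bar d\equiv_{\bar b}\bar c$ with $\bar d\ind_{\bar b}\bar c$. As $\dim(\bar b\bar c)\geq n+1$ and $\dim(\bar b)\leq m$, the equality case of $(*)$ gives $\dim(\bar b\bar c\bar d)\geq r$. So $\models\Sigma(\bar b,\bar d)$. By Claim \ref{compact}, there is a subtuple $\bar c'$ of $\bar c\bar d$ of length $r$ such that every entry of $\bar b\bar c\bar d$, and in particular $b$, satisfies $\chi(x,\bar c')$. The entries of $\bar c'$ realize $p$. Finally, $\bar c'$ is independent, because $\dim(\bar c')=\dim(\bar b\bar c\bar d)\geq r$.\qed

\begin{remark}\em
As in the proof in [S], the solutions of $\theta$ excluded in Theorem \ref{main} are those algebraic over $\bar c$. By doubling the parameters, one need exclude only those algebraic over $\emptyset$.
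\end{remark}

\proof Write $\theta=\theta(x,\bar c)$, and take $\bar c^*\equiv_{a_1}\bar c$ with $\bar c^*\ind_{a_1}\bar c$. The tuple $a_1\bar c\bar c^*$ is independent, so $\theta(x,\bar c)\wedge\theta(x,\bar c^*)$ lies in the non-forking extension $\tp(a_1/\bar c\bar c^*)$ of $p$. A solution outside $\acl(\emptyset)=\acl(\bar c)\cap\acl(\bar c^*)$ is non-algebraic over $\bar c$ or over $\bar c^*$. The theorem applies to both conjuncts with the same $\chi$, since they are conjugate.\qed

The same argument gives Shami's second result on these types. The \emph{forking topology} over $A$ has as a basis the sets $\{\bar b\mid\delta(\bar b,y)\mbox{ forks over }A\}$, for $\delta\in L(A)$. Following [S], call $p\in S(\emptyset)$ \emph{densely 1-based} if the following holds for every tuple $\bar c$ of realizations of $p$: each forking-open set over $\bar c$ that contains a tuple of realizations of $p$ also contains some $\bar b$ independent from $\bar c$ over $\bdd(\bar b)\cap\bdd(\bar c)$.

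\begin{corollary}[Shami]
Every densely 1-based $p\in S(\emptyset)$ of $D$-rank 1 is 1-based.
\end{corollary}

\proof Suppose not, and keep the notation of the proof of Theorem \ref{main}. The set $\UU=\{\bar b\models\phi\mid b_1\notin\acl(\bar c)\}$ contains $\bar a$. It is forking-open over $\bar c$, as witnessed by the formula $\phi(\bar x)\rightarrow y=x_1$. So some $\bar b\in\UU$ satisfies $\bar b\ind_E\bar c$, where $E=\bdd(\bar b)\cap\bdd(\bar c)$. By extension there is $\bar d\equiv_{E\bar b}\bar c$ with $\bar d\ind_E\bar b\bar c$. Then $\bar d\ind_{\bar b}\bar c$, so $b_1\in\acl(\bar c\bar d)$ by the last paragraph of the proof of Theorem \ref{main}. But also $\bar d\ind_{\bar c}\bar b$, whence $b_1\in\acl(\bar c)$, a contradiction.\qed

\end{document}
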